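\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Balls, spheres and knots that can and cannot be attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\'anchez-Gabites showed that certain arcs, balls and spheres in $\R^3$ cannot be attractors because a number $r(K)$ associated to them is infinite, and asked for a topological characterization of attractors. We give one for balls, spheres and other surfaces whose wild set is totally disconnected. We then prove that the general problem has no Borel solution: for every $n\geq3$ the attractors in $\R^n$ form a complete analytic set. In $\R^3$ this happens already among simple closed curves with $r=1$ and homeomorphic complements.
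\end{abstract}
\maketitle

\section{Introduction}

The long term behaviour of a dynamical system is often concentrated on an attractor, and one would like to know which compact sets can play this role. This is the \emph{characterization problem}. It is solved for flows in $\R^3$ \cite{SG1}. It is also solved for homeomorphisms of the plane, whose attractors are the compacta with finitely generated \v{C}ech cohomology \cite{GS,SG2}.

For discrete dynamics in $\R^3$ the embedding of the set matters. S\'anchez-Gabites \cite{SG2} defined $r(K)$ as the least $r\in\{0,1,\ldots,\infty\}$ such that $K$ has arbitrarily small polyhedral neighbourhoods $N$ with ${\rm rk}\,H_1(N;\Z_2)\leq r$. He proved that attractors have finite $r$ and that there are arcs, balls and spheres with $r=\infty$. A homotopical obstruction was found in \cite{OS}. The strongest later result on surfaces is in \cite{SG3}: if an attracting closed surface bounds a $3$--manifold and its wild set is totally disconnected, then an ambient homeomorphism carries the wild set into a line. All of these are necessary conditions. Barge and S\'anchez-Gabites \cite{BS1,BS2,BS3} studied toroidal sets and determined which knotted ones are attractors for homeomorphisms of $\R^3$; they describe the general problem as wide open.

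Our first result is a necessary and sufficient condition. The \emph{wild set} of a surface, or of a $3$--manifold, consists of the points at which the surface, or the boundary, is not locally flat. A set $C$ is \emph{self-similar} at $z\in C$ if there are a homeomorphism $h$ between two neighbourhoods of $z$ in $C$ and a compact neighbourhood $V$ of $z$ with $h(V)\subseteq\inte V$ and $\bigcap_k h^k(V)=\{z\}$.

\begin{theorem}\label{teo:A}
Let $K\subseteq\R^3$ be a closed connected surface or a compact connected $3$--manifold whose wild set is totally disconnected. Then $K$ is an attractor if and only if every component $U$ of $\Sp^3-K$ satisfies one of the following:
\begin{itemize}
\item[(i)] $U$ is an open $3$--cell;
\item[(ii)] $\overline U$ is a $3$--manifold with boundary except at finitely many points, and it is self-similar at each of them.
\end{itemize}
In that case the wild set is finite, and the dynamics can be chosen to fix $K$ pointwise.
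\end{theorem}

This covers the spheres of Alexander and Antoine at once, and it removes the hypothesis in \cite{SG3} that the surface bound a manifold. With the same tools we find an arc, a ball and a sphere that have two wild points and $r=2$ and cannot be attractors (Theorem \ref{teo:two}). We also show that the Fox--Artin arc $F$ of \cite{SG2} is an attractor and has $r(F)=2$, which answers \cite[Question 6]{SG2}. Nonattracting arcs, balls and spheres exist in every dimension $n\geq3$ (Theorem \ref{teo:dim}).

The natural goal is a characterization valid for all compacta \cite[Question 1]{SG2}. We prove that it cannot be reached with conditions of the usual kind. Give the nonempty compact subsets of $\R^n$ the Hausdorff metric. Cellularity, finiteness of $r$, the planar criterion above, and anything else that can be checked by countably many tests on polyhedral neighbourhoods, define Borel sets in this space. Let ${\rm LO}\subseteq\{0,1\}^{\N\times\N}$ be the space of linear orders on $\N$. The orders that are not well-orders form a complete analytic set, hence not a Borel set \cite[Theorem 27.12]{Ke}.

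\begin{theorem}\label{teo:B}
There is a continuous map $L\mapsto K_L$ from ${\rm LO}$ to the simple closed curves in $\R^3$ such that $K_L$ is an attractor if and only if $L$ is not a well-order. All the $K_L$ have totally disconnected wild sets, $r(K_L)=1$, and homeomorphic complements.
\end{theorem}

As in \cite{SG2}, the dynamics need only be defined near the attractor (Definition \ref{def:att}). The next theorem covers globally defined dynamics too.

\begin{theorem}\label{teo:C}
Let $n\geq3$. There is a continuous map $L\mapsto K'_L$ from ${\rm LO}$ to the continua in $\R^n$ such that $K'_L$ is not an attractor if $L$ is a well-order, and is an attractor for a homeomorphism of $\R^n$ otherwise. All the $K'_L$ have homeomorphic complements. The set of attractors in $\R^n$ and the set of attractors for homeomorphisms of $\R^n$ are both complete analytic.
\end{theorem}

In particular, being an attractor for a homeomorphism does not depend only on the complement. This answers \cite[Question 4]{SG2} in the negative. We do not characterize attracting arcs, nor attracting balls and spheres whose wild sets contain nondegenerate continua (see Section \ref{sec:final}).

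Several ingredients have earlier sources. Daverman \cite{Da} proved that a crumpled cube whose interior is a monotone union of cubes with $g$ holes has at most $g$ nonpiercing points; Proposition \ref{prop:finite} is a variant of this, and we claim no novelty for it in the case of spheres. Slowing down the dynamics near $K$ is a device of \cite{Ga,GS}. Self-similar wild arcs entered dynamics with Pixton \cite{Pi}. That infinite sums of knots can be attractors for local dynamics was observed in \cite{BS2}. Kulikov \cite{Ku} used descriptive set theory to show that wild knots cannot be classified. The order-theoretic trick in Lemma \ref{lem:order} is classical (compare \cite{Har}), and our use of $\check H^1$ for solenoids follows G\"unther \cite{Gu}.

\subsection*{Requirements}
We use standard $3$--manifold topology as in \cite{He}. Every $3$--manifold can be triangulated and locally flat surfaces in it are tame, so general position is used freely. Section \ref{sec:knots} needs homology with local coefficients. Sections \ref{sec:knots} and \ref{sec:global} are independent of Sections \ref{sec:genus} to \ref{sec:real}.

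\section{Nonattracting arcs, balls and spheres in every dimension}

\begin{definition}\label{def:att}
A nonempty compact set $K\subseteq\R^n$ is an \emph{attractor} if there are an open set $O\supseteq K$ and a continuous injective map $f:O\to O$ such that $f(K)=K$ and some neighbourhood of $K$ is carried into any prescribed neighbourhood of $K$ by all high enough iterates of $f$. If $f$ is a homeomorphism of $\R^n$, we call $K$ an \emph{attractor for a homeomorphism}.
\end{definition}

The next lemma follows at once from compactness and invariance of domain.

\begin{lemma}\label{lem:crit}
If $P$ is a compact neighbourhood of $K$ and $f:P\to P$ is continuous and injective with $\bigcap_k f^k(P)=K$, then $K$ is an attractor for $f|_{\inte P}$. Conversely, let $K$ be an attractor for $f$ and $P$ a small compact neighbourhood of $K$. After replacing $f$ by a power, $f(P)\subseteq\inte P$ and the sets $f^k(P)$ form a neighbourhood basis of $K$.
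\end{lemma}

Note that $\bigcap_k f^k(P)$ consists of the points that have an infinite backward orbit in $P$.

Let $A\subseteq\Sp^3$ be an arc that is locally flat except at its endpoints. A tube around $A$ that tapers to the endpoints is a ball $B(A)$, locally flat except at those two points. Collapsing its cross sections gives a map of $\Sp^3$ that sends $B(A)$ onto $A$ and restricts to a homeomorphism $\Sp^3-B(A)\to\Sp^3-A$.

\begin{theorem}\label{teo:dim}
Let $n\geq3$. The complements in $\Sp^n$ of attractors have only countably many homotopy types. There are uncountably many inequivalent arcs, $n$--balls and $(n-1)$--spheres in $\R^n$ that cannot be attractors.
\end{theorem}

\begin{proof}
Let $P$ be as in Lemma \ref{lem:crit} and a polyhedral manifold. Put $M=\Sp^n-\inte P$ and $W=P-\inte f(P)$. Then $\Sp^n-K=M\cup W\cup f(W)\cup\cdots$ is homotopy equivalent to the iterated double mapping cylinder of
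\[M\longleftarrow\partial P\longrightarrow W\stackrel{f}{\longleftarrow}\partial P\longrightarrow W\stackrel{f}{\longleftarrow}\cdots\]
This diagram involves three compact manifolds and three maps. Up to homotopy there are countably many such data.

Myers \cite{My} constructed uncountably many arcs $A\subseteq\Sp^3$, wild exactly at their endpoints, whose complements have pairwise nonisomorphic fundamental groups. For each there is an arc in $\Sp^n$ whose complement is homotopy equivalent to $\Sp^3-A$; it is obtained by repeatedly collapsing the arc and suspending \cite{AC}, \cite[Section 2]{CLQR}. The $(n-3)$--fold suspension of $B(A)$ is an $n$--ball with complement $(\Sp^3-A)\times\R^{n-3}$. The complement of its boundary sphere has, in addition, one contractible component. In each of the three families, only countably many members can be attractors.
\end{proof}

\section{The genus of a complementary domain}\label{sec:genus}

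Until the end of Section \ref{sec:real}, $K$ is as in Theorem \ref{teo:A} and $U$ is a component of $\Sp^3-K$. Its frontier is a closed connected surface $S$. Put $C=U\cup S$; interiors and frontiers of subsets of $C$ are taken in $C$. Let $Z\subseteq S$ be the set of \emph{singular} points, at which $C$ is not a $3$--manifold with boundary. It is compact and totally disconnected, and the wild set of $K$ is the union of the sets $Z$ for the various $U$.

Fix $o\in U$. A \emph{barrier} is a closed connected locally flat surface $\Sigma\subseteq U$ that separates $o$ from $S$. It cuts off a compact neighbourhood $E(\Sigma)$ of $S$ in $C$, which is thin if $\Sigma$ is close to $S$.

\begin{definition}
The \emph{genus} $g$ of $U$ is the least $g\in\{0,1,\ldots,\infty\}$ such that there are barriers of genus at most $g$ arbitrarily close to $S$.
\end{definition}

For a compact $3$--manifold $N\subseteq\Sp^3$, the rank of $H_1(N;\Z_2)$ is the total genus of $\partial N$. If $N$ is a small neighbourhood of $K$, some component of $\partial N$ is a barrier. Hence $g\leq r(K)$, and $g<\infty$ when $K$ is an attractor \cite[Section 4]{SG2}. If $g=0$, then $U$ is a monotone union of open $3$--cells, and so it is an open $3$--cell \cite{Br}.

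Suppose $1\leq g<\infty$. Fix a barrier $\Sigma_0$ so close to $S$ that every barrier in $E_0=E(\Sigma_0)$ has genus at least $g$. Let $X_0$ be the $3$--manifold $E_0-Z$. A barrier of genus $g$ in $\inte E_0$ is called \emph{minimal}.

\begin{lemma}\label{lem:min}
$X_0$ is irreducible, and minimal barriers are $\pi_1$--injective in $X_0$.
\end{lemma}

\begin{proof}
A sphere in the interior of $X_0$ is not a barrier. So the connected sets $\Sp^3-U$ and $U-E_0$ lie on the same side of it, and the other side is a ball in $X_0$. Compressing a minimal barrier would give a surface with a component that is a barrier of smaller genus, by counting intersections mod $2$ with a path from $o$ to $S$. The loop theorem finishes the proof.
\end{proof}

\section{The finiteness property}

In this section $g<\infty$. The domain $U$ is \emph{$1$--LC} at $z\in S$ if every neighbourhood $O$ of $z$ contains a neighbourhood $O'$ such that loops in $O'\cap U$ are nullhomotopic in $O\cap U$. We need the following local, one-sided form of a theorem of Bing \cite{Bi}; see also \cite{BC}.

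\medskip
{\it Theorem.} (Bing) If $U$ is $1$--LC at every point of an open subset of $S$, then no point of that subset is singular.
\medskip

A disk $D\subseteq S$ is \emph{admissible} if $J=\partial D$ misses $Z$. Since $Z$ is totally disconnected, each point of $S$ has arbitrarily small admissible disk neighbourhoods. When $g\geq1$, we call $D$ \emph{essential} if $J$ is not nullhomotopic in $X_0$.

Fix a collar of $S-Z$ in $C-Z$. The \emph{wall} of $D$ is the annulus $J\times[0,\varepsilon]$ in this collar. It divides thin neighbourhoods of $S$ in $C$ into an inner part, close to $D$, and an outer part, close to $S-\inte D$. A \emph{cap} for $D$ is a disk $\Delta\subseteq U$ in such a neighbourhood that meets the wall exactly in $\partial\Delta=J\times\{t\}$. It is either inner or outer.

If $\Delta$ is inner, the closed surface $\Delta\cup(J\times[0,t])\cup D$ is nullhomologous near $D$. So it bounds a region of $C$ that is close to $D$ and is a neighbourhood of $\inte D$; we say that $\Delta$ \emph{cuts off} this region. The same holds for outer caps, with $S-\inte D$ in place of $D$. We say that $D$ is \emph{capped inside} (or \emph{outside}) if it has inner (or outer) caps arbitrarily close to $S$.

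\begin{lemma}\label{lem:normal}
Let $D_1,\ldots,D_m$ be disjoint admissible disks. Arbitrarily close to $S$ there are barriers of genus $g$ that meet each wall in a nonempty family of level curves. If $g\geq1$ and all the $D_i$ are essential, we can have exactly one curve on each wall, and $m\leq g$.
\end{lemma}

\begin{proof}
Take a barrier $\Sigma$ of genus $g$ close to $S$ and transverse to the walls. If an intersection curve bounds a disk in a wall, compress $\Sigma$ along an innermost such disk and keep a component that is a barrier. This does not increase the genus and keeps $\Sigma$ close to $S$. Eventually all the curves are essential in the walls, and we straighten them to level curves. Each wall contains an odd number of them, because $\Sigma$ separates its two boundary components.

Now let the $D_i$ be essential, so that no intersection curve bounds a disk in $\Sigma$. Suppose a wall contains two adjacent curves. Cut $\Sigma$ along them and glue in two parallel copies of the annulus between them. The result is homologous to $\Sigma$ mod $2$, has the same Euler characteristic, and has no spherical component. So one of its components is a barrier of genus at most $g$ with fewer intersection curves. We end with one curve on each wall. The inner parts $R_1,\ldots,R_m$ of $\Sigma$ are then disjoint subsurfaces, each with one boundary curve, and none is a disk. Hence $m\leq g$.
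\end{proof}

\begin{lemma}\label{lem:caps}
Let $z\in S$.
\begin{itemize}
\item[(i)] If $z$ has arbitrarily small admissible disk neighbourhoods that are capped inside, then $U$ is $1$--LC at $z$.
\item[(ii)] If $z$ has arbitrarily small admissible disk neighbourhoods that are capped outside, then $g=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given an open neighbourhood $O$ of $z$ in $\Sp^3$, choose such a disk $D\subseteq O$. Choose a ball $B\subseteq O$ around $z$ that misses the wall and $S-\inte D$. A loop $\gamma$ in $B\cap U$ bounds a singular disk $u:\mathbb D^2\to B$. Take an inner cap $\Delta\subseteq O$ that cuts off a region $G$ disjoint from $\gamma$. Let $A$ be the component of $u^{-1}(U-G)$ containing $\partial\mathbb D^2$. Then $u$ maps the frontier of $A$ into $\Delta$. By Tietze's theorem we can redefine $u$ outside $A$ to take values in $\Delta$. Thus $\gamma$ is nullhomotopic in $O\cap U$.

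(ii) If $D$ is capped outside, then $\partial D$ is nullhomotopic in every neighbourhood of the ANR $S-\inte D$, and hence in $S-\inte D$. So $S$ is a sphere. Suppose $g\geq1$, and let $O$ be an open neighbourhood of $S$ in $\Sp^3$ with $O\cap C\subseteq E_0$. Take an essential loop $\gamma$ on a minimal barrier so close to $S$ that $\gamma$ bounds a singular disk in $O$. By general position this disk misses $z$. Choose $D$, capped outside, so small that $D$ and a short wall over it miss the singular disk. Choose an outer cap in $O$ that cuts off a region disjoint from $\gamma$. As in (i), $\gamma$ is nullhomotopic in $O\cap U$. This contradicts Lemma \ref{lem:min}.
\end{proof}

\begin{proposition}\label{prop:finite}
(Finiteness) If $g=0$, then $Z$ has at most one point. If $1\leq g<\infty$, then $Z$ has at most $g$ points, and all small enough disk neighbourhoods of these points are essential.
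\end{proposition}

\begin{proof}
Let $g\geq1$, and let $D$ be admissible but not essential. The curves in which a barrier from Lemma \ref{lem:normal} meets its wall bound disks in the barrier, by Lemma \ref{lem:min}. An innermost one is a cap. So $D$ is capped inside or outside. By Lemma \ref{lem:caps}, if $U$ is not $1$--LC at $z$, then all small admissible disk neighbourhoods of $z$ are essential. By Lemma \ref{lem:normal} there are at most $g$ such points. By Bing's theorem they include all of $Z$.

Let $g=0$ and let $D_1,D_2$ be disjoint admissible disks. On a sphere given by Lemma \ref{lem:normal}, an innermost intersection curve bounds a cap for some $D_i$ that misses the other wall. If the sphere is close to $S$ this cap cannot be outer, since $\partial D_i$ is not nullhomotopic in $S-\inte(D_1\cup D_2)$. So one of the two disks is capped inside. By Lemma \ref{lem:caps}, of any two points of $S$ at least one is a point where $U$ is $1$--LC. Now apply Bing's theorem.
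\end{proof}

\section{The self-similarity property}

\begin{proposition}\label{prop:self}
(Self-similarity) If $K$ is an attractor and $g\geq1$, then $C$ is self-similar at every $z\in Z$.
\end{proposition}

The given map $f$ need not contract anything near $z$; it may even fix $S$ pointwise. We first show that it contracts at the level of fundamental groups, and then convert this into a geometric contraction.

\subsection{The setup}
By Lemma \ref{lem:normal}, choose a minimal barrier $\Sigma$, close to $S$, that meets the wall of a small disk neighbourhood $D_0$ of $z$ in one curve. Put $E=E(\Sigma)$ and $X=E-Z$. Replace $f$ by a power so that it fixes $Z$ pointwise and $f(E)\subseteq\inte E$. Then $f(\Sigma)$ is a minimal barrier, so $f:X\to X$ is $\pi_1$--injective.

The wall divides $E$ into an inner part $Q$ and an outer part $Q'$. The class $\mu$ of $\partial D_0$ has infinite order, since it is represented by an essential curve on $\Sigma$. By van Kampen's theorem
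\[G:=\pi_1(X)=H*_{\langle\mu\rangle}H',\qquad H=\pi_1(Q-Z),\quad H'=\pi_1(Q'-Z).\]

A \emph{tip} is a compact neighbourhood $V\subseteq\inte E$ of $z$ in $C$ such that:
\begin{itemize}
\item $V\cap S$ is a disk that meets $Z$ only in $z$;
\item the frontier of $V$ is a connected locally flat surface with boundary $\partial(V\cap S)$, and is $\pi_1$--injective in $X$.
\end{itemize}
Lemma \ref{lem:normal} provides arbitrarily small tips, whose frontier is the inner part of a minimal barrier together with a piece of wall. We call these \emph{standard}. The image of a tip under $f$ is a tip.

For a tip $V$, the group $\pi_1(V-z)$ injects into $G$. We denote its image by $H(V)$. Base points are taken on $S$ close to $z$ and are joined by paths in $D_0-z$. Different paths differ by powers of $\mu\in H(V)$, so $H(V)$ is well defined. With this convention $f_*H(V)=H(fV)$, and $H(V)$ is unchanged by isotopies that fix a neighbourhood of $z$.

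\begin{lemma}\label{lem:alg}
There is a tip $V$ such that, for every tip $V'$, we have $H(f^kV)\subseteq H(V')$ for all large $k$.
\end{lemma}

\begin{proof}
Let $V'\subseteq\inte Q$ be a standard tip. Let $\Omega(V')$ be the union of $V'$, $Q'$ and a thin collar over the annulus $D_0-\inte(V'\cap S)$. This is a neighbourhood of $S$ in $C$, and the image of $\pi_1(\Omega(V')-Z)$ in $G$ is $\langle H(V'),H'\rangle$. Since $\langle\mu\rangle\subseteq H(V')\subseteq H$, the normal form theorem for amalgamated products gives
\begin{equation}\label{eq:nf}
H\cap\langle H(V'),H'\rangle=H(V').
\end{equation}

Choose a standard tip $V_1\subseteq\inte Q$ with $f(V_1)\subseteq Q$. Choose $j$ with $f^j(E)\subseteq\Omega(V_1)$, and a tip $V\subseteq V_1\cap f^j(E)$. Then $f^k(V)\subseteq\Omega(V_1)$ for all $k\geq0$. If $H(f^kV)\subseteq H(V_1)$, then $H(f^{k+1}V)\subseteq H(fV_1)\subseteq H$, and \eqref{eq:nf} gives $H(f^{k+1}V)\subseteq H(V_1)$. By induction, $H(f^kV)\subseteq H$ for all $k$.

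It suffices to prove the lemma for standard tips $V'\subseteq\inte Q$. For large $k$ we have $f^k(V)\subseteq\Omega(V')$, and \eqref{eq:nf} yields $H(f^kV)\subseteq H(V')$.
\end{proof}

\subsection{From groups to isotopies}
We use the following form of \cite[Lemma 5.3 and Proposition 5.4]{Wa}.

\medskip
{\it Theorem.} (Waldhausen) Let $F_1$ be a compact, connected, two-sided, incompressible surface properly embedded in an orientable irreducible $3$--manifold. If $F_1$ is homotopic rel $\partial F_1$ into an incompressible subsurface $F_2$ of the boundary, then $F_1$ is parallel to a subsurface of $F_2$.
\medskip

\begin{lemma}\label{lem:iso}
Let $Y$ be $E$ or a tip. Let $V',V''\subseteq\inte Y$ be tips with $H(V'')\subseteq H(V')$. Then some isotopy of $Y$, fixed near $Z$ and near the frontier of $Y$, carries $V''$ into $\inte V'$.
\end{lemma}

\begin{proof}
The manifold $Y-Z$ is irreducible and aspherical, and its fundamental group injects into $G$. Let $F',F''$ be the frontiers of $V',V''$. Shrink the disk $V''\cap S$ towards $z$, extending the motion over a collar, until it lies in the interior of $V'\cap S$. Then isotope $F''$ rel boundary so that it meets $F'$ transversally in as few circles as possible. By incompressibility and irreducibility, these circles are essential in both surfaces. We claim that there are none.

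Suppose otherwise. In the universal cover of $Y-Z$, the lifts of $F'$ bound regions that are the vertices of a tree. Let $v$ be the lift of $V'-z$ stabilized by $H(V')$. Let $\tilde F''$ be the lift of $F''$ stabilized by $\pi_1(F'')\subseteq H(V')$ whose boundary lies in $v$. This group fixes $v$ and acts cocompactly on $\tilde F''$. So the regions met by $\tilde F''$ are at bounded distance from $v$.

Take a piece of $\tilde F''$ in a region at maximal distance from $v$. Its whole boundary lies on the single lift of $F'$ that separates this region from $v$. The region and that lift are both contractible. Hence the projection $F_1\subseteq F''$ of the piece is homotopic rel boundary into $F'$, within $Y-Z$ cut along $F'$. By Waldhausen's theorem, $F_1$ and a subsurface of $F'$ cobound a product. Pushing this product across $F'$ reduces the number of circles, a contradiction.

Thus $F''\subseteq\inte V'$. The connected set $Y-\inte V'$ misses $F''$ and contains points of $S$ outside $V''$. So it misses $V''$.
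\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:self}]
Let $V$ be as in Lemma \ref{lem:alg}, and take $k\geq1$ with $H(f^kV)\subseteq H(V)$. Lemma \ref{lem:iso} with $Y=E$ gives a homeomorphism $\sigma$ such that $\varphi=\sigma f^k$ satisfies $\varphi(V)\subseteq\inte V$. The sets $\varphi^j(V)$ are tips, and $H(\varphi^jV)=H(f^{kj}V)$. Now apply Lemma \ref{lem:alg} and Lemma \ref{lem:iso} with $Y=V$. For every tip $V'\subseteq\inte V$ we get $j\geq1$ and a homeomorphism $\tau$ of $V$, fixed near $z$ and near the frontier, with $\tau\varphi^j(V)\subseteq V'$.

Define embeddings $h_i:V\to V$ inductively, starting with $h_0={\rm id}$. Given $h_i$, choose $V'$ so that $h_i(V')$ has diameter less than $1/(i+1)$. Take the corresponding $j_i,\tau_i$ and put $h_{i+1}=h_i\tau_i\varphi^{j_i}$. The sets $h_i(V)$ are nested neighbourhoods of $z$ that shrink to $z$.

Let $n_i=j_0+\cdots+j_{i-1}$ and $\Lambda=\bigcap_j\varphi^j(V)$. The map $h_i\tau_i\varphi^{-n_i}$ is a homeomorphism
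\[\varphi^{n_i}(V)-\inte\varphi^{n_{i+1}}(V)\longrightarrow h_i(V)-\inte h_{i+1}(V).\]
Consecutive maps agree where both are defined, because $\tau_{i+1}$ fixes the frontier of $V$. Together they give a homeomorphism $\Psi:V-\Lambda\to V-z$.

Put $h=\Psi\varphi\Psi^{-1}$ and $h(z)=z$. Then $h^{n_i}(V)=h_i(V)$. So $h$ is continuous at $z$, it maps $V$ homeomorphically onto a neighbourhood of $z$ in $\inte V$, and $\bigcap_jh^j(V)=\{z\}$.
\end{proof}

\section{Balls and spheres that can and cannot be attractors}\label{sec:real}

\subsection{The proof of Theorem \ref{teo:A}}
If $K$ is an attractor, every $U$ has finite genus. If $g=0$ then (i) holds. If $g\geq1$ then (ii) holds, by Propositions \ref{prop:finite} and \ref{prop:self}. In both cases $Z$ is finite.

For the converse it suffices to find, for each $U$, a compact neighbourhood $\Omega$ of $S$ in $C$ and a continuous injective $f:\Omega\to\Omega$ with $f|_S={\rm id}$ and $\bigcap_kf^k(\Omega)=S$. These maps and the identity of $K$ then fit together, and Lemma \ref{lem:crit} applies.

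In case (i), identify $U$ with $\R^3$. On $\{\|x\|\geq1\}$ move each point radially outwards by $\delta(\|x\|)>0$. Choose $\delta$ so that $t+\delta(t)$ is increasing and the displacement, measured in $\Sp^3$, tends to zero as $\|x\|\to\infty$.

In case (ii), let $h_z$ and $V_z$ express the self-similarity at $z\in Z$. We may assume that the $V_z$ are small and disjoint and, after squaring, that $h_z$ preserves the orientation of $S$. The orbit space of $h_z$ on a punctured neighbourhood of $z$ is a compact $3$--manifold bounded by a torus. Lifting a collar of this torus gives coordinates
\[(s,\theta,t)\in[0,\infty)\times\Sp^1\times[0,1],\qquad h_z(s,\theta,t)=(s+1,\theta,t),\]
on a collar of a punctured disk around $z$ in $S$. Here $S$ is given by $t=0$, and points tend to $z$ as $s\to\infty$. After thinning these collars, uniqueness of collars lets us extend them to a collar $\mathcal C=(S-Z)\times[0,1]$ of all of $S-Z$.

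Let $\psi_t$ be the homeomorphism of $S-Z$ given by $s\mapsto s+t\min(s,1)$ on the punctured disks and by the identity elsewhere. Choose a continuous $\beta:S-Z\to[\frac12,1]$ equal to $1$ on $\{s\geq3\}$ and to $\frac12$ outside $\{s>2\}$. On $\mathcal C$ define
\[f(p,t)=(\psi_{t'}(p),t'),\qquad t'=\beta(p)\,t^2.\]
This map is injective, fixes $S-Z$, and agrees with $h_z$ where $t=1$ and $s\geq3$.

Let $V_z'=h_z^k(V_z)$, with $k$ so large that $V_z'$ meets $\mathcal C$ only in the part $s\geq4$ of the collar at $z$. Set $f=h_z$ on $V'_z-\mathcal C$. This set is mapped into itself, since $h_z$ is injective and every point of $V_z'\cap\mathcal C$ has a preimage in $\mathcal C$. So $f$ is a continuous injective self-map of $\Omega=\mathcal C\cup\bigcup_zV_z'$.

A backward orbit outside $\mathcal C$ is a backward orbit of some $h_z$ in $V_z$, so it is constant at $z$. Suppose $(p_k,t_k)$ is an infinite backward orbit in $\mathcal C$ with $t_0>0$. Then $t_k\leq t_{k+1}^2$, so $t_k\to1$ and $\beta(p_k)\to1$. Hence $p_k$ eventually stays in $\{s>2\}$. But there $s$ decreases by nearly $1$ at each backward step, which is impossible. Thus $\bigcap_kf^k(\Omega)=S$. \qed

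\subsection{Two wild points}
If $S$ is a sphere and $1\leq g<\infty$, then $Z$ has at least two points. Indeed, if $Z$ were empty a collar would give $g=0$. If $Z=\{z\}$, curves around $z$ would be nullhomotopic in $S-z$, against Proposition \ref{prop:finite}. Therefore
\begin{equation}\label{eq:two}
2\leq|Z|\leq g\leq r(K).
\end{equation}
In particular, a ball or sphere with totally disconnected wild set and $r\leq1$ is an attractor.

\begin{example}\label{ex:F}
The arc $F$ of \cite[Example 1.3]{FA} is an attractor, and $r(F)=2$.
\end{example}

\begin{proof}
The number $r$ depends only on the complement \cite[Section 5]{SG2}, so $r(B(F))=r(F)$. Each endpoint of $F$ has arbitrarily small ball neighbourhoods whose boundaries meet $F$ in three points. Two such balls and thin tubes along $F$ form a handlebody of genus $2$, so $r(F)\leq2$. Since $F$ is not cellular \cite{FA}, we have $g\neq0$, and \eqref{eq:two} gives $r(F)=2$.

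Near each endpoint, $F$ consists of a single block repeated periodically. So it is invariant under a local contraction, and $B(F)$ can be chosen invariant too. By Theorem \ref{teo:A}, $B(F)$ is an attractor for a map that fixes it pointwise. Collapsing $B(F)$ onto $F$ gives a map for which $F$ is an attractor.
\end{proof}

\begin{theorem}\label{teo:two}
There are an arc, a ball and a sphere in $\R^3$ that have exactly two wild points and $r=2$, and cannot be attractors.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:finite}, the meridian of $F$ has infinite order in $\pi_1(O-F)$ for a small neighbourhood $O$ of $F$. In $O$, choose disjoint small balls that converge to an endpoint, meet $F$ in unknotted arcs, and avoid the boundary spheres used in Example \ref{ex:F}. In them tie the $(2,p)$ torus knots, one for each odd prime $p$. Call the new arc $F'$. As before, $r(F')\leq2$.

Tying a knot amalgamates its group $\Gamma_p=\langle x,y\mid x^2=y^p\rangle$ along the meridian. So every $\Gamma_p$ injects into $\pi_1(O-F')$. Let $U=\Sp^3-F'$, which we identify with $\Sp^3-B(F')$. For every barrier $\Sigma$ near $F'$, the group $\pi_1(E(\Sigma)\cap U)$ contains $\Gamma_p$ for all large $p$. Hence $g\neq0$, and \eqref{eq:two} shows that both endpoints are wild and $r(F')=r(B(F'))=2$. The closure of $U$ is cellular, so $r(\partial B(F'))=2$ by \cite[Section 8.2]{SG2}.

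Suppose that $F'$, $B(F')$ or $\partial B(F')$ is an attractor for $f$. Pass to an orientation preserving power of $f$ that moves a minimal barrier $\Sigma$ into $\inte E(\Sigma)$. Glue the two boundary components of the region between $\Sigma$ and $f(\Sigma)$ by $f$. By Lemma \ref{lem:min} we obtain a closed Haken manifold $M$, and $\pi_1(E(\Sigma)\cap U)$ embeds in $\pi_1(M)$.

A nonabelian subgroup of $\pi_1(M)$ with nontrivial centre is conjugate into the group of a component of the characteristic Seifert submanifold \cite[Theorem VI.1.6]{JS}. So this holds for $\Gamma_p$. The kernel of the map from $\Gamma_p$ to the base orbifold group is cyclic and normal, hence central. The image is then a nonelementary Fuchsian group, which has trivial centre, so it is $\Z_2*\Z_p$. Thus $p$ divides the order of a singular fibre. This is possible for only finitely many $p$, a contradiction.
\end{proof}

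\section{Knots that can and cannot be attractors}\label{sec:knots}

\subsection{Coding linear orders}
Let $\Lambda$ be the countable set of finitely supported functions $\N\to\N$. Fix weights $0<w_u\leq\frac12$, $u\in\Lambda$, with sum $1$. Given $L\in{\rm LO}$, order $\Lambda$ by comparing two functions at the $L$--largest point where they differ. Put
\[a_u=\sum_{v<u}w_v,\qquad Z_L=[0,1]-\bigcup_{u\in\Lambda}(a_u,a_u+w_u).\]
The set $Z_L$ is compact, infinite and of measure zero. Its gaps are ordered like $\Lambda$, and each $a_u$ depends continuously on $L$.

\begin{lemma}\label{lem:order}
If $L$ is a well-order, then $Z_L$ is a countable well-ordered subset of $\R$. Otherwise the gaps of $Z_L$ are ordered like the lexicographic product $(\Q\cap[0,1))\times W$, for some linear order $W$.
\end{lemma}

\begin{proof}
If $L$ is a well-order, $\Lambda$ has the ordinal type $\omega^L$. There is a gap between any two points of $Z_L$, so $Z_L$ contains no infinite decreasing sequence.

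Otherwise let $L_0$ be the largest well-ordered initial segment of $L$. Its complement $L_1$ is nonempty and has no least element. The order $\Lambda$ is the lexicographic product of the analogous orders for $L_1$ and $L_0$. The first factor is countable, with a least element and no greatest one. It is dense: if $u<v$, adding $1$ to $u$ at a point of $L_1$ below both supports gives an element between them. So it is isomorphic to $\Q\cap[0,1)$.
\end{proof}

An order isomorphism between the gaps of two nowhere dense compact sets extends to an increasing homeomorphism that is affine on the gaps. We use this without further comment.

\subsection{The curves $K_L$}
Regard $Z=Z_L$ as a subset of $\Sp^1=\R/\Z$. Fix a family of disjoint closed intervals in $(0,1)$ that accumulate exactly at $0$ and $1$, and copy it affinely into each gap of $Z$. The resulting intervals $I_0,I_1,\ldots$ accumulate exactly on $Z$.

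Let $T=\Sp^1\times\mathbb D^2\subseteq\R^3$ be a standard solid torus. In each cylinder $I_i\times|I_i|\mathbb D^2$, replace the axis by a scaled copy of a fixed tame arc with a trefoil tied in it. This turns the core of $T$ into a simple closed curve $K=K_L$, which is locally flat outside $Z$ and depends continuously on $L$.

We need a two-dimensional model. Write $T$ as $A\times\Sp^1$, where $A=\Sp^1\times[0,1]$ and the circles over $\Sp^1\times\{0\}$ are collapsed to points. Up to a homeomorphism fixing the boundary of the cylinder, tying the $i$th trefoil amounts to the following. Take a rectangle $\Delta_i\subseteq\inte A$ over the middle third $I_i'$ of $I_i$, and replace the solid torus $\Delta_i\times\Sp^1$ by a trefoil exterior $Y_i$. The gluing is the same for all $i$: the meridian goes to the factor $\Sp^1$ and the longitude to $\partial\Delta_i$.

The heights of the rectangles can be changed by a homeomorphism of $A$ supported in thin strips over the $I_i$, provided they still tend to zero. So for \emph{any} enumeration of the intervals we may assume that
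\[\Delta_i=I_i'\times4^{-i}[\tfrac12,\tfrac34].\]
In this model $K$ corresponds to $\Sp^1\times\{0\}$. The $Y_i$ have diameters tending to zero and accumulate exactly on $Z$. An embedding $A\to A$ that preserves $\Sp^1\times\{0\}$ and $\bigcup_i\Delta_i$, together with their complements, and is affine and orientation preserving on each rectangle, induces an embedding $T\to T$.

Let $N_j\subseteq T$ be the part lying over $\Sp^1\times[0,4^{-j}]$. It contains the $Y_i$ with $i\geq j$. The $N_j$ form a neighbourhood basis of $K$ and are bounded by tori, so $r(K)\leq1$. Equality holds because $r(K)\geq{\rm rk}\,\check H^1(K;\Z_2)$ \cite[Section 9]{SG2}. A level preserving homeomorphism of $\Sp^1\times(0,1]$, fixed on $\Sp^1\times\{1\}$, moves the rectangles to positions independent of $L$. Hence all the $K_L$ have homeomorphic complements.

\subsection{Attracting curves}

\begin{proposition}\label{prop:yes}
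If $L$ is not a well-order, then $K_L$ is an attractor.
\end{proposition}

\begin{proof}
Cut the circle at the point $z_*\in Z$ determined by an irrational cut of the first factor in Lemma \ref{lem:order}. Read from $z_*$, the gaps are ordered like $\Q\times W$. Translation by $1$ in $\Q$ gives an orientation preserving homeomorphism $h$ of $\Sp^1$ with $h(Z)=Z$. Every orbit of $h$ converges to $z_*$ in both time directions.

Take a sequence of points of $Z$ every tail of which is dense in $Z$. Concatenate finite orbit segments through these points, beginning and ending ever closer to $z_*$. We obtain a sequence $(z_i)$ in $Z$ whose cluster set is $Z$ and such that $d(h(z_i),z_{i+1})\to0$.

By a theorem of von Neumann \cite{Hal}, if two sequences in a compact metric space have the same cluster set, one of them can be permuted so that the distance between corresponding terms tends to zero. So we may enumerate the intervals in such a way that $d(I_i,z_i)\to0$. Then $h(I_i')$ and $I_{i+1}'$ are arcs whose lengths and mutual distance tend to zero. Hence there are orientation preserving homeomorphisms $h_i$ of $\Sp^1$, converging uniformly to $h$, that map $I_i'$ affinely onto $I'_{i+1}$.

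Interpolating linearly between lifts, we get a continuous family of homeomorphisms $k_y$, $y\in[0,1]$, with $k_0=h$ and $k_y=h_i$ for $y\in4^{-i}[\frac12,\frac34]$. The embedding $(x,y)\mapsto(k_y(x),y/4)$ of $A$ sends $\Delta_i$ affinely onto $\Delta_{i+1}$, and its image misses $\Delta_0$. It induces an embedding $f:T\to T$ with $f^j(T)=N_j$. Now apply Lemma \ref{lem:crit}.
\end{proof}

\subsection{Nonattracting curves}
Let $\chi\in H^1(T-K;\Z_2)$ be the linking number with $K$ mod $2$. Let $\mathcal F$ be the local system with fibre $\mathbb F_3$ on which a loop $\gamma$ acts by $(-1)^{\chi(\gamma)}$.

A meridian circle has no homology with coefficients in $\mathcal F$. So neither do the product part of our model and the tori $\partial Y_i$. The Alexander module of the trefoil is $\Z[x^{\pm1}]/(x^2-x+1)$; setting $x=-1$ gives $H_1(Y_i;\mathcal F)=\mathbb F_3e_i$. By the Mayer--Vietoris sequence,
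\[M_j:=H_1(N_j-K;\mathcal F)=\bigoplus_{i\geq j}\mathbb F_3e_i.\]
Likewise, the part of $N_j-K$ over an arc of $\Sp^1$ with endpoints outside $Z\cup\bigcup_iI_i$ has as first homology the span of the $e_i$ lying over that arc.

At a locally flat point, $K$ has small neighbourhoods $O$ such that $O-K$ retracts by deformation onto a meridian, so $H_1(O-K;\mathcal F)=0$. Every neighbourhood of a point of $Z$ carries some $e_i\neq0$. Therefore $Z$ is exactly the wild set of $K$.

\begin{proposition}\label{prop:no}
If $L$ is a well-order, then $K_L$ is not an attractor.
\end{proposition}

\begin{proof}
Suppose $K$ is an attractor for $f$. Then $f(Z)=Z$. Since $Z$ is countable and compact, it has finitely many points of maximal Cantor--Bendixson rank. So a power of $f$ fixes one of them and preserves the orientation of $K$. Cut at that point, $Z$ is still well-ordered, so this power fixes $Z$ pointwise.

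Passing to a further power, assume that $f(N)\subseteq\inte N$ for some small $N=N_m$. The inclusions $N_j-K\subseteq N-K$ are isomorphisms on $H_1(\,\cdot\,;\Z_2)\cong\Z_2^2$, and $f(N)$ contains some $N_j$. So $f$ induces an automorphism of this finite group. After taking one more power, $f^*\chi=\chi$. Then $f$ induces a linear map $t$ of $M=M_m$, and $t^kM$ is the image of $H_1(f^k(N)-K;\mathcal F)$.

Both $(f^k(N))$ and $(N_j)$ are neighbourhood bases of $K$. So each $t^kM$ contains some $M_j$, and each $M_j$ contains some $t^kM$. In particular
\[d:=\dim M/tM<\infty\qquad\text{and}\qquad\bigcap_kt^kM=0.\]

Divide $\Sp^1$ into $d+1$ arcs, each meeting $Z$, with endpoints outside $Z\cup\bigcup_iI_i$. Let $p_0,\ldots,p_d$ be the projections of $M$ onto the spans of the $e_i$ lying over these arcs. The $Y_i$ shrink and accumulate only at fixed points of $f$. So there is $j\geq m$ such that, for $i\geq j$, the set $f(Y_i)$ lies over the same arc as $Y_i$. Hence $tp_a=p_at$ on $M_j$.

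Choose $k$ with $t^kM\subseteq M_j$ and put $P_a=p_a(t^kM)$. Then $tP_a\subseteq P_a$. Each $P_a$ is nonzero, because $t^kM$ contains all but finitely many $e_i$. Since $\bigcap_kt^kM=0$, we have $tP_a\neq P_a$. So $P=P_0\oplus\cdots\oplus P_d$ satisfies $\dim P/tP\geq d+1$.

On the other hand $P\supseteq t^kM$, so $R=M/P$ is finite dimensional. The snake lemma gives an exact sequence
\[\ker(t|_R)\longrightarrow P/tP\longrightarrow M/tM\longrightarrow R/tR\longrightarrow0.\]
As $\dim\ker(t|_R)=\dim R/tR$, it follows that $\dim P/tP\leq d$. This is a contradiction.
\end{proof}

Propositions \ref{prop:yes} and \ref{prop:no} complete the proof of Theorem \ref{teo:B}.

\section{Attractors for homeomorphisms of $\R^n$}\label{sec:global}

The curves $K_L$ have infinite genus in the sense of \cite{BS1}, so none is an attractor for a homeomorphism of $\R^3$. To prove Theorem \ref{teo:C} we attach $Z_L$ to a solenoid instead.

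\subsection{The continua $K'_L$}
Let $D=\mathbb D^{n-1}$, and let $N=\Sp^1\times D\subseteq\R^n$ be a standard solid torus with angular coordinate $\theta\in\R/\Z$. Let $\varphi$ be an orientation preserving diffeomorphism of $\R^n$ that restricts to Smale's solenoid map on $N$. Thus $\varphi(N)\subseteq\inte N$, $\theta\circ\varphi=2\theta$, and $\varphi$ contracts the disks $\{\theta={\rm const}\}$ uniformly. It exists because the doubled core is isotopic to the core, and the framing can be corrected by rotating the disks. Put $\Sigma=\bigcap_k\varphi^k(N)$ and $\mathcal A=\bigcup_k\varphi^{-k}(N)$.

The map $\theta$ makes $\inte N-\varphi^2(N)$ a bundle with connected fibres. So there is a smooth curve $\gamma:\R\to\mathcal A-\Sigma$ with $\gamma(s+1)=\varphi(\gamma(s))$, and with $\gamma(s)\in\inte N$ and $\theta(\gamma(s))=2^s$ for $s\geq0$. Since $n\geq3$, a small perturbation along the disks makes its projection to the closed manifold $(\mathcal A-\Sigma)/\varphi$ an embedded circle. A thin tubular neighbourhood of this circle, with fibres in the disks, lifts to a closed embedding $e:\R\times D\to\mathcal A-\Sigma$ such that
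\[e(s+1,u)=\varphi(e(s,u)),\qquad\text{and}\qquad\theta(e(s,u))=2^s\ \text{ for }s\geq0.\]
As $s\to\infty$, the fibres $e(\{s\}\times D)$ approach $\Sigma$ and their diameters tend to zero.

Let $Y_L=\bigcup_{k\geq0}(Z_L+k)$. Put $c(s)={\rm dist}(s,Y_L)\leq\frac14$ for $s\geq0$ and $c(s)=0$ for $s\leq0$. Define
\[B_L=\{(s,u):s\geq0,\ \|u\|\leq c(s)\},\qquad K'_L=\Sigma\cup e(B_L).\]
So $K'_L$ is a solenoid with a string of beads spiralling onto it. It is a continuum and depends continuously on $L$.

On $\{\|u\|\geq c(s)\}$ we use coordinates $(s,t,v)$, where
\[u=\bigl(c(s)+t(1-c(s))\bigr)v,\qquad t\in[0,1],\quad\|v\|=1.\]
The map $(s,u)\mapsto(s,tv)$, extended by the identity outside the tube, is a homeomorphism from the complement of $K'_L$ onto the complement of $\Sigma\cup\gamma([0,\infty))$. The latter does not depend on $L$.

\subsection{The proof of Theorem \ref{teo:C}}
\emph{Suppose $L$ is not a well-order.} Since $\Q\cap[0,1)\cong\Q\cap[0,2)$, Lemma \ref{lem:order} gives an increasing homeomorphism $h:[0,1]\to[0,2]$ that maps $Z_L$ onto $Y_L\cap[0,2]$. Extend it by $h(s)=s/2$ on $[-2,0]$ and by $h(s)=s+1$ outside $[-2,1]$. Then $h(Y_L)=Y_L$. Let $\kappa:\R\to[1,2]$ be continuous, equal to $1$ for $s\leq-3$ and to $2$ for $s\geq-2$. Define $\Phi:\R\times D\to\R\times D$ by
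\[\Phi(s,t,v)=\bigl((1-t)h(s)+t(s+1),\ t^{\kappa(s)},\ v\bigr)\]
on $\{\|u\|\geq c(s)\}$, and by $\Phi(s,c(s)u)=(h(s),c(h(s))u)$, $u\in D$, on $B_L$.

The formulas are consistent, because $c(s)=0$ exactly when $c(h(s))=0$. The map $\Phi$ is a homeomorphism with $\Phi(B_L)=B_L$, as one checks separately on $s\leq-2$ and $s\geq-2$. It is the translation $s\mapsto s+1$ on $\R\times\partial D$ and for $s\leq-3$. For $s\geq1$ it sends the fibre over $s$ to the fibre over $s+1$.

Let $f=e\Phi e^{-1}$ on the tube and $f=\varphi$ elsewhere. Since the fibres shrink, $f$ is continuous at $\Sigma$. It is a bijection that equals $\varphi$ outside a compact set, so it is a homeomorphism of $\R^n$. Also $f(K'_L)=K'_L$. The compact neighbourhood $P=\varphi^{-3}(N)$ of $K'_L$ contains $e([-3,\infty)\times D)$, so $f(P)\subseteq P$.

Consider the backward orbit of a point outside $K'_L$. Off the tube it is an orbit of $\varphi$, so it leaves $P$. In the tube, suppose that it stays in $\{s\geq-2\}$. If $t>0$, then $t\to1$ along the orbit, so $s$ eventually decreases by nearly $1$ at each step. If $t=0$, then $s<0$ and $s$ doubles at each step. Both cases are impossible. So the orbit reaches $\{s<-2\}$ and then $\{s<-3\}$. From there on it follows $\varphi^{-1}$ and leaves $P$. By Lemma \ref{lem:crit}, $K'_L$ is an attractor for $f$.

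\smallskip
\emph{Suppose $L$ is a well-order}, and that $K=K'_L$ is an attractor for some $f$. No path in $K$ leads from $e(B_L)$ to $\Sigma$, because $\theta$ would not converge along it. So $e(B_L)$ is a path component of $K$. It is the only one with interior points in $\R^n$, so $f$ preserves it.

The cut points of $B_L$ are the points $(s,0)$ with $s\in Y_L-\{0\}$. Their order is determined topologically, since exactly one side of each has compact closure in $B_L$. As $Y_L$ is well-ordered, $f$ fixes all the corresponding points of $K$. In particular it fixes $b_k=e(k,0)$ for every integer $k\geq1$.

Given a map $\alpha:K\to\R/\Z$, lift it to a real function $\tilde\alpha$ on the contractible set $e(B_L)$. Let $a(\alpha)$ be the sequence $(\tilde\alpha(b_k))_{k\geq1}$ modulo bounded sequences. The difference of two homotopic maps lifts to a bounded function on $K$. So $a$ is a homomorphism on the group of homotopy classes $[K,\R/\Z]$. Since $f$ fixes the $b_k$, we have $a(\alpha\circ f)=a(\alpha)$.

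Let $P$ be a small polyhedral neighbourhood of $K$. Every $\alpha$ extends to a neighbourhood of $K$, so $\alpha\circ f^k$ extends to $P$ for large $k$. Hence the image of $a$ is a quotient of $H^1(P;\Z)$, and is finitely generated.

For $j\geq0$, define $\alpha_j=\theta\circ\varphi^{-j}$ on $\Sigma$ and $\alpha_j(e(s,u))=2^{s-j}$ on $e(B_L)$. This map is continuous, because the two formulas agree for $s\geq j$. The elements $a(\alpha_j)=2^{-j}(2^k)_{k\geq1}$ generate a copy of $\Z[\frac12]$, which is not finitely generated. This is a contradiction.

\smallskip
\emph{Both sets of attractors are analytic.} By Lemma \ref{lem:crit}, $K$ is an attractor if and only if there are a finite union $P$ of rational cubes and an injective $f\in C(P,P)$ with $K\subseteq\inte P$ and $f^k(P)\to K$ in the Hausdorff metric. For each $P$ this is a Borel condition on the pair $(K,f)$. So the attractors form a countable union of projections of Borel sets. The same argument works with $f$ in the Polish group of homeomorphisms of $\R^n$. The reduction $L\mapsto K'_L$ shows that both sets are complete analytic. \qed

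\section{Final remarks and open questions}\label{sec:final}

\subsection{} Question 5 of \cite{SG2} asks whether attracting spheres can be recognized from their wild sets. Among totally disconnected wild sets, only finite ones occur for attractors. However, $\partial B(F)$ is an attractor and $\partial B(F')$ is not, although each has two wild points and $r=2$. So the wild set alone does not decide the matter.

\subsection{} Our proof of Theorem \ref{teo:A} needs small curves that avoid the wild set, and it does not cover arcs. Theorem \ref{teo:B} uses in an essential way that the dynamics on a circle can be recurrent.

\smallskip
{\bf Question 1.} Is the set of attracting arcs in $\R^3$ Borel? Is the set of all attracting balls, or spheres, Borel?

\subsection{} The conditions in Theorem \ref{teo:A} are also necessary for $K$ to be an attractor for a homeomorphism of $\R^3$. The map constructed in Section \ref{sec:real}, however, is defined only near $K$.

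\smallskip
{\bf Question 2.} Which of the sets in Theorem \ref{teo:A} are attractors for a homeomorphism of $\R^3$?

\end{document}
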